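# A lower bound for the complexity of ×p, ×q-invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a non-atomic probability measure on $\mathbf R/\mathbf Z$, invariant under $d\ge2$ multiplicatively independent integers. Furstenberg's conjecture amounts to saying that $\mu$ vanishes on every set which can be covered, for each $n$, by $e^{o(n)}$ intervals of length $e^{-n}$. We prove this when $O(n^d)$ intervals suffice. We also prove that $\mu$-almost every number has superlinear block complexity in every base. No hypothesis on entropy is made. The proofs are Diophantine. They also show that, if $w$ has irrationality exponent $\tau$, then for large $H$ and every real $x$ at most $1+\tau/\epsilon$ positive integral $S$-units $u\le H$ satisfy $\|ux-w\|\le H^{-\epsilon}$.

AMS Classification: 11J87, 37A44.

Key words: Furstenberg's conjecture, Subspace Theorem, $S$-units, block complexity.

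## §1 Introduction

Let $p,q\ge2$ be multiplicatively independent integers and let $\mathbf T=\mathbf R/\mathbf Z$. Furstenberg [9] proved that $\mathbf T$ has no infinite proper closed subset stable under multiplication by $p$ and $q$. He conjectured that Lebesgue measure is the only non-atomic probability measure invariant under both maps. Rudolph [14] and Johnson [11] settled the case of ergodic measures of positive entropy. Write $K(E,n)$ for the least number of intervals of length $e^{-n}$ covering a set $E$. By their theorem, the conjecture amounts to the assertion that a non-atomic invariant measure vanishes on $E$ whenever $\log K(E,n)=o(n)$.

Cyr and Kra [7] obtained a lower bound for the complexity of a possible counterexample: a strictly ergodic $\mathbf Z^2$-subshift which models a non-atomic ergodic measure has more than $n^2/2$ patterns of size $n\times n$. They asked whether, with $d$ multipliers, models of complexity $o(n^d)$ are likewise impossible.

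The order $n^d$ is also where the elementary argument stops. Take an interval of length $e^{-n}$ which is not close to a rational of small denominator. Its preimages under the $\asymp n^d$ multipliers of size at most $e^{cn}$ are disjoint, so its measure is $O(n^{-d})$. For finite orbits this is the trivial lower bound for the order of a subgroup of $(\mathbf Z/N\mathbf Z)^\times$. Improving that bound by an unbounded factor is the g.c.d. problem solved in [4] and [6].

We have two aims:

(i) *to pass this threshold for arbitrary invariant measures*, and

(ii) *to show that their typical points have no expansion of linear complexity*.

We do not prove Furstenberg's conjecture, and we answer the question of Cyr and Kra only for finitary codings with finite expected window. For other recent work on the subject see [5], [10] and [16]. A counterexample to the conjecture is announced in the preprint [15]. We have not verified it, and nothing below depends on whether the conjecture is true.

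Throughout, $S$ is a finite set of places of $\mathbf Q$ containing $\infty$, and $\|\cdot\|$ is the distance to the nearest integer. We call a probability measure on $\mathbf T$ *invariant* if it is invariant under given multiplicatively independent integers $p_1,\dots,p_d\ge2$, where $d\ge2$.

**Theorem 1.** *Let $w$ be an irrational number with finite irrationality exponent $\tau$, and let $\epsilon>0$. If $H$ is large in terms of $w,S,\epsilon$, then for every real $x$ at most $1+\tau/\epsilon$ positive integral $S$-units $u\le H$ satisfy*
$$\|ux-w\|\le H^{-\epsilon}.\tag{1.1}$$

The elementary argument gives a bound of order $\epsilon^{-\rho}$, where $\rho$ is the rank of the group of $S$-units. The order $1/\epsilon$ is best possible: take for $u$ powers of $2$, and let the binary expansion of $x$ repeat the first $\lceil\epsilon\log_2H\rceil$ digits of $w$.

**Corollary 1.** *If $w$ is irrational and not a Liouville number, then $\mu([w-r,w+r])=o(|\log r|^{-d})$ as $r\to0$, uniformly over all invariant measures $\mu$.*

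Typical points of $\mu$ might be Liouville numbers, so statements about them need a different argument. Let $\mathcal M_k(s)$ be the set of nonzero integers which are sums of at most $k$ integral $S$-units $t_i$, of either sign, with $\sum|t_i|\le e^s$.

**Theorem 2.** *Let $\mu$ be a non-atomic invariant measure.*

(a) *If $K(E,n)=O(n^d)$, then $\mu(E)=0$.*

(b) *Let $S$, $k$ and $\epsilon>0$ be given. For $\mu$-almost every $x$ there are arbitrarily large $s$ such that*
$$\|mx\|>e^{-\epsilon s}\quad\text{for all }m\in\mathcal M_k(s).\tag{1.2}$$

Let $c(n,x,b)$ be the number of distinct blocks of length $n$ in the base $b$ expansion of $x$. Adamczewski and Bugeaud [1] proved that this function is superlinear for algebraic irrationals. Part (b) gives an analogue for typical points.

**Corollary 2.** *If $\mu$ is non-atomic and invariant, then $\mu$-almost every $x$ satisfies $\limsup_n c(n,x,b)/n=\infty$ for every base $b\ge2$.*

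Now let $Y$ be a $\mathbf Z^d$-subshift with a shift-invariant probability measure. Let $F:Y\to\mathbf T$ be a measurable map carrying the $i$-th shift to multiplication by $p_i$. We say that $F$ has *finite expected window* if there is an integrable function $\varrho$ with the following property: on a set of full measure, the first base $p_1$ digit of $F(y)$ is determined by the restriction of $y$ to $[-\varrho(y),\varrho(y)]^d$.

**Corollary 3.** *If $Y$ has $O(n^d)$ patterns on cubes of side $n$ and $F$ has finite expected window, then $F$ takes rational values almost surely.*

For such codings this answers the question of [7] for every $d\ge2$, with $O(n^d)$ in place of $o(n^d)$.

Theorem 2 comes from a statement about single orbits. Fix $p,q,S,k,\epsilon$, where $S$ contains the primes dividing $pq$, and fix a real number $x$. For $P=(a,b)\in\mathbf N^2$ put $g(P)=p^aq^b$. Given a positive integer $s$, call $P$ *$s$-special* if
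$$\|m\,g(P)x\|\le e^{-\epsilon s}\quad\text{for some }m\in\mathcal M_k(s).\tag{1.3}$$
A *cell* is a square $[is,(i+1)s)\times[js,(j+1)s)$ with $i,j\in\mathbf N$.

**Main Theorem.** *Suppose that, for every $M$ and all $s\ge s_0(M)$, each cell contained in $[0,Ms]^2$ contains an $s$-special point. Then $x$ is rational.*

Here is the plan. Each special point gives a rational approximation to $x$. In a square of $M\times M$ cells there are $M^2$ of these, whereas only $O(Ms)$ digits of $x$ are involved. We show that many of the approximations must coincide (Proposition 3), and that the regions where they coincide have total diameter $O(Ms)$ (Proposition 2). For irrational $x$, these two facts are incompatible along the boundary of one such region.

In Propositions 1 and 3 we multiply small linear forms by many monomials in $S$-units before applying the Subspace Theorem. This device is due to Bugeaud, Corvaja and Zannier [4], [6], and was developed further by Levin [13]. Lemma 2(a) is used in the manner of Brenner's criterion [3] for monomial syzygy bundles. The choice of a subset of extremal slope in the proof of Theorem 1 is in the spirit of Faltings and Wüstholz [8].

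## §2 Proofs

We write $\mathbf Z_S$ for the ring of $S$-integers and $h$ for the logarithmic Weil height. Sums over $v$ run through $S$. For a real number $x$ we put $x_\infty=x$, and $x_v=0$ for finite $v\in S$. We need three known results.

**Subspace Theorem** (Schmidt, Schlickewei; see [2, §7.2]). *For $v\in S$, let $L_{v,1},\dots,L_{v,n}$ be independent rational linear forms in $n$ variables, and let $\eta>0$. The nonzero $\mathbf y\in\mathbf Z_S^n$ with $\prod_{v,i}|L_{v,i}(\mathbf y)|_v<e^{-\eta h(\mathbf y)}$ lie in finitely many proper subspaces of $\mathbf Q^n$.*

**Unit equations** (see [2, §7.4]). *For fixed nonzero rationals $c_i$, the equation $\sum c_iu_i=0$ has, up to proportionality, finitely many solutions in $S$-units with no vanishing proper subsum.*

**G.c.d. theorem** ([6, (1.3)]). *Let $\eta>0$. If $u,u'$ are multiplicatively independent $S$-units and a positive integer $N$ prime to $S$ divides $u-1$ and $u'-1$ in $\mathbf Z_S$, then $\log N\le\eta\max(h(u),h(u'))+O_{S,\eta}(1)$.*

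We shall argue by contradiction along sequences on which $s\to\infty$. To avoid repeated extractions, fix a non-principal ultrafilter on the index set. We take all limits along it, and identify two sequences which agree on one of its members. Sequences of rationals then form a field containing $\mathbf Q$ as the constants. Put
$$\lambda_v(y)=\lim\frac{\log|y|_v}{s}.$$
Then $\lambda_v(yy')=\lambda_v(y)+\lambda_v(y')$ and $\lambda_v(y+y')\le\max(\lambda_v(y),\lambda_v(y'))$, and $\lambda_v$ vanishes on nonzero constants.

A *unit* will mean a sequence of positive $S$-units of height $O(s)$. Units satisfy $\sum_v\lambda_v=0$. An *integral element* will mean a $\mathbf Q$-linear combination of sequences of $S$-integers of height $O(s)$. All spans and dimensions are over $\mathbf Q$.

Given finitely many units, let $G$ be the group they generate, taken modulo constants. We represent each class by one of its members. By the theorem on unit equations, distinct elements of $G$ are linearly independent. Since $G$ is finitely generated and abelian, for each finite $T\subset G$ and $\eta>0$ there is a finite nonempty $\Phi\subset G$ with $|\Phi T|\le(1+\eta)|\Phi|$.

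**Lemma 1.** *Let $V$ be a finite-dimensional space of integral elements. For each $v\in S$, let $(y_{v,i})_i$ be a basis of $V$. Then $\sum_{v,i}\lambda_v(y_{v,i})\ge0$.*

*Proof.* Choose a basis $\mathbf y$ of $V$ made of sequences of $S$-integers, and write $y_{v,i}=L_{v,i}(\mathbf y)$. If the sum were negative, the Subspace Theorem would apply for some $\eta>0$, because $h(\mathbf y)=O(s)$. One fixed linear relation would then hold on a member of the ultrafilter, contrary to the independence of $\mathbf y$. ∎

**Lemma 2.** (a) *Let nonzero vectors $\xi_j$, $j\in A$, span a space of dimension $n$. There is a partition of $A$ into $n$ nonempty classes such that any choice of one vector from each class is a basis.*

(b) *Let $\xi_1,\dots,\xi_n$ be a basis of $W$, and let $\psi$ be a linear map on $W$. Call $i$ a pivot if $\psi(\xi_i)$ is not in the span of the preceding $\psi(\xi_j)$. The images of the pivot vectors form a basis of $\psi(W)$. Subtracting from each of the other vectors a suitable combination of its predecessors gives a basis of $\ker\psi$.*

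*Proof.* For (a), take a complete flag $(F_t)$ spanned by some of the $\xi_j$, and use the classes $\{j:\xi_j\in F_t\setminus F_{t-1}\}$. Part (b) is Gaussian elimination. ∎

Our first proposition will give Theorem 1.

**Proposition 1.** *Let $x,w$ be bounded sequences of reals. For $j$ in a finite set $A$, let $u_j$ be a unit and $r_j$ a sequence of integers, with $|u_jx-w-r_j|\le e^{-s}$. For nonempty $X\subset A$ put $\sigma(X)=\sum_v\max_{j\in X}\lambda_v(u_j)$. Suppose that, for some $0\le\theta<1/2$,*
$$\sigma(X)\ge\theta(|X|-1)\quad\text{for all }X,\qquad\sigma(A)=\theta(|A|-1).\tag{2.1}$$
*Then the points $(u_j,r_j)$ are collinear.*

*Proof.* Let $T=\{1\}\cup\{u_j^{\pm1}\}$ and let $\eta>0$ be small. Choose $B_0\subset G$ such that $B=B_0T^2$ and $B'=B_0T^3$ satisfy $|B'|\le(1+\eta)|B_0|$. Let $W$ be the span of the vectors
$$\xi_{\gamma,j}=\gamma u_j^{-1}(u_j,1,r_j),\qquad\gamma\in B,\ j\in A.$$
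Give $\xi_{\gamma,j}$ the $v$-weight $\lambda_v(\gamma/u_j)$. We say that a vector has $v$-weight at most $t$ if it is a combination of generators of $v$-weight at most $t$.

Let $W^1\subset W$ be defined by the vanishing of the first coordinate, and $W^0\subset W^1$ by the vanishing of the first two. Apply the form $(y_1,y_2,y_3)\mapsto x_vy_1-w_vy_2-y_3$ to the generators. This shows that, if $(0,0,y)\in W^0$ has $v$-weight at most $t$, then $\lambda_v(y)\le t$ for finite $v$, and $\lambda_\infty(y)\le t-1$ for $v=\infty$.

We first construct bases of $W^1$. Order $B$ arbitrarily. For a given $\gamma$, consider the vectors $\xi_{\gamma,j}$ modulo the span of the generators belonging to earlier elements of $B$. They are nonzero, because of their first coordinate. Let $A_1,\dots,A_n$ be the partition given by Lemma 2(a).

For each $v$, choose in every $A_t$ an index maximizing $\lambda_v(u_j)$. One of the $n$ chosen indices maximizes $\lambda_v(u_j)$ on all of $A$. Subtract its vector, which has the least weight, from the other $n-1$. We get $n-1$ vectors of $W^1$. Their weights, summed also over $v$, total at most
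$$\sigma(A)-\sum_t\sigma(A_t)\le\theta(n-1),$$
by (2.1). Letting $\gamma$ vary, we obtain for each $v$ a basis of $W^1$, and the sum of all the weight bounds is at most $\theta\dim W^1$.

Order each of these bases by increasing weight bound, and apply Lemma 2(b) with $\psi$ the second coordinate. The space $\psi(W^1)$ lies in the span of $B'$. Fix a subset $B''\subset B'$, independent of $v$, such that $\psi(W^1)$ projects isomorphically onto the corresponding coordinates. By expanding a nonzero determinant, we can match the pivots with the elements $\beta\in B''$ so that $\beta$ occurs in the second coordinate of its pivot. The weight bound of that pivot is then at least $\lambda_v(\beta)$. Since $\sum_v\lambda_v(\beta)=0$, the pivots contribute a nonnegative amount in total.

Hence we have bases of $W^0$ whose weight bounds total at most $\theta\dim W^1$. Lemma 1 gives
$$\dim W^0\le\theta\dim W^1\le\theta(\dim W^0+|B'|).\tag{2.2}$$

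Suppose that three of the points, with indices $i,j,l$, are not collinear. Then
$$(u_j-u_l)(u_i,1,r_i)+(u_l-u_i)(u_j,1,r_j)+(u_i-u_j)(u_l,1,r_l)=(0,0,y)$$
with $y\ne0$. The product of this vector with any element of $B_0$ lies in $W^0$, so $\dim W^0\ge|B_0|$. Now (2.2) gives $1-\theta\le\theta(1+\eta)$, which is false for small $\eta$. ∎

We turn to the setting of the Main Theorem, with $x$ fixed. For $P=(a,b)\in\mathbf R^2$ put
$$\ell_v(P)=a\log|p|_v+b\log|q|_v,\qquad|P|=\sum_v|\ell_v(P)|.$$
We have $\sum_v\ell_v=0$, and $|\cdot|$ is a norm because $p,q$ are multiplicatively independent. Distances, balls and diameters will refer to this norm. On the positive quadrant, $\ell_\infty(P)=|P|/2$.

For a finite nonempty $X\subset\mathbf R^2$ put $\sigma(X)=\sum_v\max_X\ell_v$. Then
$$\sigma(X)\ge\tfrac12\operatorname{diam}X,\qquad\sigma(X)\le|S|R\ \text{ if $X$ lies in a ball of radius }R.\tag{2.3}$$

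For each $s$-special point $P$, choose $m$ as in (1.3), and let $r$ be an integer nearest to $mg(P)x$. We call $z=r/(mg(P))$ the *fraction* of $P$. Thus $mz\in\mathbf Z_S$, and, since $|m|_v\ge e^{-s}$,
$$\log|x_v-z|_v\le s-\ell_v(P)\quad(v\in S),\qquad\log|x-z|\le-\ell_\infty(P).\tag{2.4}$$

**Proposition 2.** *Fix $J$ and $M$, and let $s$ be large. Let $X_1,\dots,X_J$ be nonempty sets of $s$-special points in $[0,Ms]^2$. Suppose that all points of $X_i$ have the same fraction $z_i$, and that the $z_i$ are distinct. Then*
$$\sum_i\sigma(X_i)\le\sigma\Big(\bigcup_iX_i\Big)+J(J+|S|)s.$$

*Proof.* Suppose that this fails along a sequence. For each $i$ take the integer $m$ attached to one point of $X_i$, and let $Q$ be the product of these $J$ integers. Then $y_i=Qz_i$ is integral and $\sum_v\lambda_v(Q)\le J$. Put
$$c_{iv}=\lim s^{-1}\max_{X_i}\ell_v-1-\lambda_v(Q).$$
By (2.4), $\lambda_v(y_i-y_j)\le-\min(c_{iv},c_{jv})$. For nonempty $A\subset\{1,\dots,J\}$ define
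$$D(A)=\sum_v\Big(\sum_{i\in A}c_{iv}-\max_{i\in A}c_{iv}\Big).$$

We claim that $D(A)\le0$. This is clear if $|A|=1$. Otherwise the vectors $(1,y_i)$, $i\in A$, span a space of dimension $n\ge2$. Let $A_1,\dots,A_n$ be the partition of Lemma 2(a). For each $v$, choose in every class an index maximizing $c_{iv}$. Take the chosen index with the largest $c_{iv}$, and subtract its $y_i$ from the other $n-1$. This gives a basis of the span of all differences $y_i-y_j$ with $i,j\in A$. By Lemma 1,
$$\sum_v\Big(\sum_t\max_{A_t}c_{iv}-\max_Ac_{iv}\Big)\le0.$$
The left side is $D(A)-\sum_tD(A_t)$, so the claim follows by induction on $|A|$.

For $A=\{1,\dots,J\}$ the claim gives
$$\lim s^{-1}\Big(\sum_i\sigma(X_i)-\sigma\Big(\bigcup_i X_i\Big)\Big)\le(J-1)(J+|S|),$$
which is a contradiction. ∎

The next proposition is the central step. From now on, constants and the symbols $\ll,\gg$ depend only on $p,q,S,\epsilon$, unless we say otherwise.

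**Proposition 3.** *There are $\delta>0$ and $M_0$ with the following property. Fix $M\ge M_0$ and $M'$, and let $s$ be large. Suppose that a square of $M\times M$ cells lies in $[0,M's]^2$, and that each of its cells contains an $s$-special point. Then two of these points, at distance at least $\delta Ms$, have the same fraction.*

*Proof.* Suppose that this fails along a sequence. Let $P_0$ be the lower left corner of the square. Let $P_j$, $j\in A$, be special points, one in each cell, with associated integers $m_j,r_j$. Put
$$x'=g(P_0)x,\qquad y_j=r_j/g(P_j-P_0),\qquad\pi_j=\lim(P_j-P_0)/s.$$
Each closed unit square of the grid in $[0,M]^2$ contains one of the $\pi_j$.

Divide $A$ into classes according to the value of $y_j/m_j$, that is, according to the fraction of $P_j$. We measure distances in $A$ by means of the $\pi_j$. By assumption, every class has diameter at most $\delta M$.

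*First step: the multipliers.* Let $T$ consist of $1$ and the absolute values of the $S$-units occurring in the sums $m_j$. Let $G$ be the group generated by $T$ modulo constants. The homomorphism $\lambda=(\lambda_v):G\to\mathbf R^S$ maps $T$ into $[-1,1]^S$. Choose $\Phi$ with $|\Phi T^2|\le2|\Phi|$.

Partition $\mathbf R^S$ into half-open unit cubes $C$, and let $C^+$ be the concentric half-open cube of side $5$. With $C_0=2\cdot5^{|S|}$ we have
$$\sum_C|\Phi T^2\cap\lambda^{-1}(C^+)|\le C_0\sum_C|\Phi\cap\lambda^{-1}(C)|.$$
So some nonempty set $B_0=\Phi\cap\lambda^{-1}(C)$ satisfies $|B_0T^2|\le C_0|B_0|$. After a translation we may assume that $1\in B_0$. Put $N=|B_0|$ and $B=B_0T$. Then $|\lambda_v|\le2$ on $B$.

For $X\subset A$, let $W(X)$ be the span of the generators
$$\xi_{j,\beta}=(\beta m_j,\beta y_j),\qquad j\in X,\ \beta\in B.$$
Put $W^0(X)=\{y:(0,y)\in W(X)\}$, and write $f(X)=\dim W(X)$ and $\varphi(X)=\dim W^0(X)$.

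All first coordinates lie in the span of $B_0T^2$, which has dimension at most $C_0N$. Moreover,
$$\varphi(X)\ge N\quad\text{if $X$ meets two classes.}\tag{2.5}$$
Indeed, if $i,j\in X$ lie in different classes, then $m_jy_i-m_iy_j$ is nonzero, and its products with the elements of $B_0$ lie in $W^0(X)$.

Give $\xi_{j,\beta}$ the $v$-weight
$$\omega_v(j,\beta)=\lambda_v(\beta)-\ell_v(\pi_j)-\epsilon_v,$$
where $\epsilon_\infty=\epsilon$ and $\epsilon_v=0$ otherwise. By (1.3), $\lambda_v(\beta m_jx'_v-\beta y_j)\le\omega_v(j,\beta)$. Hence, if $(0,y)$ is a combination of generators of $v$-weight at most $t$, then $\lambda_v(y)\le t$.

For each $v$, let $I_v$ be any set of pairs $(j,\beta)$ indexing a basis of $W(A)$. Order it by increasing weight, and apply Lemma 2(b) to the first coordinate. There are at most $C_0N$ pivots, and each weight is $O(M)$. Lemma 1, applied to the resulting bases of $W^0(A)$, gives
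$$\sum_v\sum_{I_v}\omega_v(j,\beta)\ge-C_1MN.\tag{2.6}$$

*Second step: most balls have bounded rank.* Fix one set $I$ indexing a basis of $W(A)$. The weights of each generator add up to $-\epsilon$. So (2.6), with $I_v=I$ for all $v$, gives
$$|I|\ll MN.\tag{2.7}$$

Let $\nu(X)$ be the number of $(j,\beta)\in I$ with $j\in X$, and put $f_0=f-\nu$. This function is nonnegative and submodular. Therefore
$$f_0(X\cap X')\le f_0(X)+f_0(X').\tag{2.8}$$

Let $H_v(t)=\{j:\ell_v(\pi_j)\ge t\}$. Choose $I_v$ greedily, in order of decreasing $\ell_v(\pi_j)$, so that it contains a basis of every $W(H_v(t))$. Then
$$\int_{\mathbf R}f_0(H_v(t))\,dt=\sum_{I_v}\ell_v(\pi_j)-\sum_I\ell_v(\pi_j).$$
When we sum over $v$, the last term disappears. By (2.6), (2.7) and the bound $|\lambda_v(\beta)|\le2$,
$$\sum_v\int_{\mathbf R}f_0(H_v(t))\,dt\ll MN.\tag{2.9}$$

Write $X(c,R)=\{j:|\pi_j-c|\le R\}$, and put $Y(c)=\bigcap_vH_v(\ell_v(c)-R)$. Since $\sum_v\ell_v=0$, we have
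$$X(c,R)\subset Y(c)\subset X(c,2|S|R).$$
By (2.8),
$$f(X(c,R))\le\nu(Y(c))+\sum_vf_0\big(H_v(\ell_v(c)-R)\big).$$

Average this over $c\in[0,M]^2$, assuming $M\ge R^2$. By (2.7), the first term has mean $\ll R^2|I|/M^2\ll N$. If $\ell_v=0$, the term belonging to $v$ is $f_0(A)=0$. For the other $v$, the distribution of $\ell_v(c)$ has density $\ll1/M$, so (2.9) shows that these terms have mean $\ll N$.

Hence there is a constant $C_2$, independent of $R$, with the following property. For $M$ large in terms of $R$, the centres $c$ for which the ball of radius $R$ about $c$ lies in $[0,M]^2$ and
$$\varphi(X(c,R))\le C_2N\tag{2.10}$$
form a set of area at least $M^2/4$. We call these centres *good*.

*Third step: descent.* We claim that, for any $c$ and any $R>16|S|$, there is $c'$ with $|c'-c|\le R/2$ and
$$\varphi(X(c',R/4))\le\tfrac9{10}\varphi(X(c,R)).\tag{2.11}$$

Let $n=\varphi(X(c,R))$, which we may suppose positive. Let $a_v$ be the operator norm of $\ell_v$, so that $\sum_va_v\ge1$. Choose $c_v$ with $|c_v-c|\le R/2$ and $\ell_v(c_v-c)=a_vR/2$. The bounds on the weights show that
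$$\lambda_v\le2-\ell_v(c)+a_vR\ \text{ on }W^0(X(c,R)),$$
$$\lambda_v\le2-\ell_v(c)-a_vR/4\ \text{ on }W^0(X(c_v,R/4)).$$

Suppose that (2.11) fails for every $c_v$. For each $v$, extend a basis of the second space to a basis of the first. The sum in Lemma 1 is then at most
$$n\sum_v\Big(2-\ell_v(c)-\tfrac9{40}a_vR+\tfrac1{10}a_vR\Big)\le n\,(2|S|-R/8)<0.$$
This is impossible, and the claim follows.

Fix $\kappa$ with $(9/10)^\kappa C_2<1$. Let $\rho$ be a large number, to be chosen below, and take $R=4^\kappa\rho$. Starting from a good centre, apply (2.11) $\kappa$ times. We reach a ball of radius $\rho$, inside the original one, on which $\varphi<N$. By (2.5), all its indices belong to one class. For large $\rho$, that class has diameter at least $\rho$.

Thus every good centre lies within $R$ of a class of diameter $\Delta\ge\rho$. The points within $R$ of such a class cover an area $\ll(\Delta+R)^2\ll\Delta^2$. Summing over the classes of diameter at least $\rho$, we get
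$$\sum\Delta^2\gg M^2,\tag{2.12}$$
with a constant independent of $\rho$.

*Fourth step: counting classes.* Assume that $\rho\ge256|S|$ and $\delta\le1/(16|S|)$. Let $\rho\le t\le\delta M$, and put
$$J=\lfloor\min(t/16,M/t)\rfloor\ge16|S|.$$
A ball of radius $Jt/(8|S|)$ meets fewer than $J$ classes with $t\le\Delta<2t$. For otherwise Proposition 2 and (2.3) would give
$$\frac{Jt}2\le\frac{Jt}8+2|S|t+J(J+|S|)\le\frac{3Jt}8.$$

The square $[0,M]^2$ is covered by $\ll(M/Jt)^2$ such balls. So these classes contribute
$$\ll M^2/J\ll M^2(1/t+t/M)$$
to the sum in (2.12). Adding over $t=2^i\rho\le\delta M$, we find that the whole sum is $\ll M^2(1/\rho+\delta)$.

Choose $\rho$ large and $\delta$ small, and then $M_0$ large in terms of $R$. This contradicts (2.12). ∎

*Proof of Theorem 1.* Put $s=\epsilon\log H$, and let $J$ be the least integer exceeding $1+\tau/\epsilon$. Suppose that, along a sequence of $H\to\infty$, there are $x\in[0,1)$ and distinct solutions $u_1,\dots,u_J$ of (1.1). We use the notation $r_j$ and $\sigma$ of Proposition 1.

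Write $u_i/u_j=a/b$ in lowest terms, where $i\ne j$. Then $\|(a-b)w\|\le(a+b)e^{-s}$. The definition of $\tau$ now gives
$$\sigma(\{i,j\})=\lim s^{-1}\log\max(a,b)\ge1/\tau.\tag{2.13}$$

Let $\theta$ be the minimum of $\sigma(X)/(|X|-1)$ over the subsets $X$ of $\{1,\dots,J\}$ with $|X|\ge2$, and let $A$ attain it. Since $\sigma(\{1,\dots,J\})\le1/\epsilon$, we have $\theta<1/\tau\le1/2$. Proposition 1 provides sequences of rationals $x',w'$ with
$$r_j=u_jx'-w'\qquad(j\in A).$$

The prime-to-$S$ parts of the denominators of $x'$ and $w'$ are therefore equal. Their common value $N$ divides all the differences $u_i-u_j$ with $i,j\in A$.

The ratios $u_i/u_j$, for $i,j\in A$, cannot lie in a cyclic group. If they did, we could order the $u_j$ by size, and $\sigma(A)$ would be the sum of $\sigma$ over consecutive pairs. By (2.13) this would give $\theta\ge1/\tau$. So the g.c.d. theorem applies, and $\log N=o(s)$.

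Fix $i\ne j$ in $A$. By (2.13), $u_i$ and $u_j$ are linearly independent. Apply Lemma 1 to their span, replacing at one place $v$ the larger of them by $u_i-u_j$. This gives
$$\lambda_v(u_i-u_j)=\max(\lambda_v(u_i),\lambda_v(u_j)).$$
Now use the identity
$$(u_i-u_j)(w_v-w')=u_j(u_ix_v-w_v-r_i)-u_i(u_jx_v-w_v-r_j).$$
It yields $\lambda_v(w')\le0$ for finite $v\in S$, and $\lambda_\infty(w-w')\le-1$. So $w'$ has denominator $e^{o(s)}$, while $|w-w'|\le e^{-s+o(s)}$. This is impossible for an irrational number with finite exponent. ∎

*Proof of Corollary 1.* Let $0<\epsilon<1$ and $H=r^{-1/\epsilon}$. There are at least $c(\log H)^d$ integers $u=p_1^{a_1}\cdots p_d^{a_d}\le H$, where $c>0$ depends only on the $p_i$. For each of them, the set of $x$ satisfying (1.1) has measure $\mu([w-r,w+r])$. Integrating the bound of Theorem 1 with respect to $\mu$, we obtain for small $r$
$$|\log r|^d\,\mu([w-r,w+r])\le c^{-1}\epsilon^d(1+\tau/\epsilon).$$
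The right side tends to $0$ with $\epsilon$, because $d\ge2$. ∎

*Proof of the Main Theorem.* Suppose that $x$ is irrational. Let $n$ be a large integer, and let $M_2$ be an integer exceeding both $M_0$ and $2^n(2^n+|S|)$. Take $M_1$ large in terms of $n$ and $M_2$, and then $s_1$ large. The implied constants below do not depend on these choices.

By Proposition 3, there are $s_1$-special points $P,P'\in[0,M_1s_1]^2$ with a common fraction $z_0$ and with $|P-P'|\ge\delta M_1s_1$. The number
$$L=-\log|x-z_0|$$
is finite. By (2.4), $L\ge\max(\ell_\infty(P),\ell_\infty(P'))$, and hence $L\gg M_1s_1$.

Let $\Omega$ be the intersection of the line $\ell_\infty=L$ with the convex set $[P,P']+\mathbf R_{\ge0}^2$. It is a segment in the positive quadrant. We claim that its length $\Lambda$ satisfies $\Lambda\gg L$.

Put $a=L-\ell_\infty(P)$ and $a'=L-\ell_\infty(P')$. The segment contains $P+(a/\log p,0)$ and $P+(0,a/\log q)$, so $a\ll\Lambda$. Likewise $a'\ll\Lambda$. Therefore $|P-P'|\le\Lambda+2a+2a'\ll\Lambda$. Finally $\ell_\infty(P)\ll M_1s_1\ll|P-P'|$. So $L=a+\ell_\infty(P)\ll\Lambda$, as claimed.

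For finite $v$, the form $\ell_v$ is nonpositive on the quadrant. By (2.4) and the definition of $L$, it follows that
$$\log|x_v-z_0|_v\le s_1-\ell_v(Z)\qquad(Z\in\Omega,\ v\in S).\tag{2.14}$$

Let $r\ge s\ge s_1$. Suppose that $Q,Q'$ are $s$-special points within distance $r$ of $\Omega$, with a common fraction $z$, and with $\ell_\infty(Q)>L$. We claim that
$$|Q-Q'|\ll r.\tag{2.15}$$
Indeed $z\ne z_0$, because $|x-z|<e^{-L}$. By (2.4) and (2.14),
$$\log|z-z_0|_v\le\log2+s+r-\max(\ell_v(Q),\ell_v(Q')).$$
Multiplying $z-z_0$ by a suitable positive integer at most $e^{2s}$ gives a nonzero $S$-integer. Summing over $v$, the product formula gives
$$-2s\le|S|(\log2+s+r)-\tfrac12|Q-Q'|,$$
which proves (2.15).

Now let $c\in(0,1)$ be a small constant, and put
$$s=\Big\lfloor\frac{cL}{2^nM_2}\Big\rfloor,\qquad r_i=2^{n-i}M_2s\le\frac{cL}{2^i}\qquad(1\le i\le n).$$
Since $M_1$ is large, we have $s\ge s_1$ and $2^nM_2s\ge cL/2$.

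For each $i$, choose $2^i$ points of $\Omega$ at mutual distances $\gg L/2^i$. To each such point $Z$ attach the square of cells of side $r_i$ whose lower left corner lies in $Z+(0,s]^2$. On these squares $\ell_\infty>L$, and all their points are within $O(r_i)$ of the corresponding $Z$. All the squares lie in $[0,M's]^2$ with $M'\ll2^nM_2/c$. Thus the hypothesis of the theorem and Propositions 2 and 3 apply to them once $s_1$ is large.

Proposition 3 gives, in each square of side $r_i$, a pair $X$ of $s$-special points with a common fraction and with $\sigma(X)\ge\delta r_i/2$. If $c$ is small enough, (2.15) shows that the $2^i$ pairs obtained for a given $i$ have distinct fractions.

For $i=1,\dots,n$ in turn, we can therefore select $2^{i-1}$ of these pairs whose fractions differ from the $2^{i-1}-1$ fractions selected before. This gives $J=2^n-1$ pairs with distinct fractions, and
$$\sum\sigma(X)\ge\sum_{i=1}^n2^{i-1}\frac{\delta r_i}2\ge\frac{n\delta cL}8.$$

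On the other hand, all these pairs lie in a ball of radius $O(L)$, and $J(J+|S|)s\le M_2s\le L$. By Proposition 2 and (2.3), $\sum\sigma(X)\ll L$. This is a contradiction for large $n$. ∎

*Proof of Theorem 2.* Write $p^{\mathbf a}=p_1^{a_1}\cdots p_d^{a_d}$, and let $E$ be a closed set with $\mu(E)>0$. We use the pointwise ergodic theorem for commuting measure-preserving maps [12, Ch. 6]. It states that the averages of $1_E(p^{\mathbf a}x)$ over boxes $\prod[0,N_i)$ converge almost everywhere, as $\min N_i\to\infty$, to a function with integral $\mu(E)$.

Since $\mu$ has no atoms, we can choose an irrational $x$ at which the limit is a number $\alpha>0$. By inclusion and exclusion, every fixed box $\Pi$ in the positive orthant satisfies
$$\#\{\mathbf a\in s\Pi\cap\mathbf Z^d:\ p^{\mathbf a}x\in E\}\sim\alpha\operatorname{vol}(\Pi)s^d\qquad(s\to\infty).\tag{2.16}$$
We shall apply the Main Theorem to this $x$, with $p=p_1$ and $q=p_2$. We may enlarge $S$ so that it contains the primes dividing $p_1\cdots p_d$.

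For (a), we may assume that $E$ is closed and that $K(E,n)\le Cn^d$. Suppose that $\mu(E)>0$. Put $\eta=1/(2\log(p_1\cdots p_d))$, and choose $\epsilon>0$ with $C(2\epsilon)^d<\alpha\eta^d/2$.

Apply (2.16) to $\Pi=(i,j,0,\dots,0)+[0,\eta)^d$. For large $s$, the number of returns to $E$ exceeds $K(E,\lceil\epsilon s\rceil)$. So there are $\mathbf a\ne\mathbf a'$ in $s\Pi$ with
$$\|(p^{\mathbf a}-p^{\mathbf a'})x\|\le e^{-\epsilon s}.$$
Here $p^{\mathbf a}-p^{\mathbf a'}=m\,g(is,js)$ with $m\in\mathcal M_2(s)$. Thus the corner $(is,js)$ of the corresponding cell is $s$-special. By the Main Theorem $x$ is rational, a contradiction.

For (b) we need only two multipliers, so take $d=2$. Fix $s_0$. Let $E$ be the set of points which, for every integer $s\ge s_0$, fail to satisfy (1.2). This set is closed. If $\mu(E)>0$, then by (2.16) each cell of $[0,Ms]^2$ contains, for large $s$, a point $P$ with $g(P)x\in E$. Such a point is $s$-special, and the Main Theorem again gives a contradiction. So $\mu(E)=0$ for every $s_0$. ∎

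*Proof of Corollary 2.* Suppose that $c(n,x,b)\le Cn$ for all $n$, where $C$ is a positive integer. Two of the first $Cn+1$ blocks of length $n$ coincide. Hence
$$\|(b^i-b^j)x\|\le b^{-n}\quad\text{for some }0\le j<i\le Cn.$$
Take $n=\lfloor s/(2C\log b)\rfloor$. Then (1.2) fails for all large $s$, with $k=2$, $\epsilon=1/(3C)$, and $S$ containing the primes dividing $b$. By Theorem 2(b), such $x$ form a null set. There are only countably many pairs $(b,C)$. ∎

*Proof of Corollary 3.* The law of $F$ is invariant, and so is its restriction $\mu$ to the irrationals. The measure $\mu$ has no atoms, because an irrational atom would have an infinite forward orbit consisting of atoms of at least the same mass.

Let $\Theta$ be the first shift of $Y$. Since $\varrho$ is integrable, the Borel–Cantelli lemma shows that almost every $y$ lies in one of the sets
$$Y_N=\{y:\ \varrho(\Theta^iy)\le\max(i,N)\text{ for all }i\ge0\}.$$
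Discard a null set. For $y\in Y_N$ and $n\ge N$, the first $n$ base $p_1$ digits of $F(y)$ are determined by the restriction of $y$ to $[-2n,2n]^d$. Hence $K(F(Y_N),n)=O(n^d)$.

If $\mu$ were nonzero, Theorem 2(a), applied to its normalization, would show that the closure of each $F(Y_N)$ is $\mu$-null. These closures together carry $\mu$. Therefore $\mu=0$. ∎
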